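\documentclass[12pt,a4paper]{amsart}
\calclayout
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqq}{\mathbb{F}_{q^2}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mP}{\mathbb{P}}
\renewcommand{\div}{\operatorname{div}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[The third largest genus in characteristic $3$]{A short proof of uniqueness for the maximal function field with the third largest genus in characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q=3^n\geq 9$. Beelen, Montanucci and Niemann proved that, up to isomorphism, there is only one maximal function field over $\Fqq$ of genus $q(q-1)/6$. We give a short proof of this theorem. It needs no Halphen-type genus bound, no results about curves on quadric or cubic surfaces, and no Cartier operator. Their place is taken by differentiation of the Hermitian relation and the residue theorem.
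\end{abstract}

\maketitle

\section{Introduction}

A function field $F$ of genus $g$ with constant field $\Fqq$ has at most $q^2+1+2qg$ places of degree one, and it is called \emph{maximal} when it has exactly that many. Very few large genera are possible for such a field, and one may ask whether each of them determines the field.

The largest genus is $g_1=q(q-1)/2$ \cite{Ihara}, and only the Hermitian function field attains it \cite{RS}. The next one is $g_2=\lfloor (q-1)^2/4\rfloor$ \cite{FT}. Uniqueness for $g_2$ was proved in \cite{FGT} for odd $q$, and in \cite{AT,KT2} for even $q$. Korchm\'aros and Torres \cite{KT2} found the third largest genus $g_3=\lfloor (q^2-q+4)/6\rfloor$ and raised the question of uniqueness for it. When $q=3^n$ we have $g_3=q(q-1)/6$, and this genus is attained by the maximal function field
$$
Z_3=\Fqq(x,y),\qquad y^q+y=\left(x+x^3+\dots+x^{q/3}\right)^2 .
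$$
Beelen, Montanucci and Niemann answered the question in this case.

\begin{theorem}[{\cite[Theorem 1.1]{BMN}}]\label{thm:main}
Let $q=3^n\geq 9$ and let $F$ be an $\Fqq$-maximal function field of genus $q(q-1)/6$. Then $F=\Fqq(x,y)$ for some $x,y$ satisfying
$$
y^q+y=\left(x+x^3+\dots+x^{q/3}\right)^2 ,
$$
and $F$ is isomorphic to $Z_3$ over $\Fqq$.
\end{theorem}

The proof in \cite{BMN} first places the curve on a cubic surface, using the genus bound of Macr\`i and Schmidt \cite{MS} and the results of \cite{KT2} on quadrics. It then finds a special rational point by excluding the possible order sequences one at a time, with the help of \cite{OT}. The equation is obtained from power series expansions, the Cartier operator on an auxiliary Artin--Schreier extension, and integral bases. More recently, Ma and Wang \cite[Corollary 1.1]{MW} proved uniqueness for $g_3$ in every characteristic, provided $q\geq27$. They deduce it from a general classification, which reconstructs a Hermitian cover from the geometry of a surface containing the curve \cite[Sections 7--15]{MW}.

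In this paper we give a direct proof of Theorem \ref{thm:main} for all $q=3^n\ge 9$. Apart from textbook facts it uses four results, all of which are also used in \cite{BMN}: the Fundamental Equivalence, the Natural Embedding Theorem, Castelnuovo's bound, and Weil's theorem that the canonical class is divisible by two.

We keep the plan of \cite{BMN}, which is to find a special point and then an equation. We also borrow the following ideas from that paper, and prove what we need of them here: a certain Wronskian is a cube and so defines a divisor $A$ of small degree; adding plane sections to $A$ produces canonical divisors; Weil's theorem excludes a borderline case; and the semigroup of the special point gives a cubic relation, to be compared with the Hermitian one. The simplification has two sources.
\begin{itemize}
\item One differentiation of the Hermitian relation shows that the order $j_2$ is at most $q/3+1$ at \emph{every} point. After this, the residue theorem and one division with remainder determine $A$. The cubic surface is not needed.
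\item At the special point, the pole orders of the derivatives show at once which terms occur in the cubic relation. One more differentiation gives the equation of $Z_3$.
\end{itemize}

Section \ref{sec:prelim} states the results that we quote. The special point is found in Section \ref{sec:point}, and the defining equation is derived in Section \ref{sec:equation}.

\section{Preliminaries}\label{sec:prelim}

The first result that we quote holds for all function fields over finite fields.

\begin{lemma}[{\cite[Chapter XIII, \S12, Theorem 13]{Weil}}]\label{lem:Weil}
A function field over a finite field has a divisor $\Theta$ for which $2\Theta$ is canonical.
\end{lemma}

Throughout, $q=3^n\geq9$ and $k:=q/3$. We let $F$ be an $\Fqq$-maximal function field of genus $g=q(q-1)/6$, and $\X$ its non-singular projective curve. If $N$ is the number of rational points of $\X$, then
$$
2g=k(q-1),\qquad 2g-2=(k-1)(q+2),\qquad 3(N-1)=q^3+2q^2 .
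$$
Points and divisors are taken over $\overline{\F}_{q^2}$, and ``rational'' means $\Fqq$-rational. We write $\Phi$ for the $\Fqq$-Frobenius map of $\X$, and $W$ for a canonical divisor. Fix a rational point $P_0$ and put $D:=(q+1)P_0$ and $r:=\ell(D)-1$.

\begin{theorem}\label{thm:known}
The following statements hold.
\begin{enumerate}
\item[(i)] \textup{(Fundamental Equivalence, \cite[Corollary 1.2]{FGT}.)} Every point $P$ satisfies $qP+\Phi(P)\sim D$.
\item[(ii)] \textup{(Natural Embedding Theorem, \cite[Theorems 2.5 and 3.6, Lemma 4.2]{KT1}.)} The series $|D|$ is very ample. There are linearly independent $f_0,\dots,f_M\in\cL(D)\cap F$, with $2\leq M\leq r$, such that $(f_0:\dots:f_M)$ embeds $\X$ as a curve of degree $q+1$ on the Hermitian variety $\sum X_i^{q+1}=0$. The tangent hyperplane to this variety at a point $P$ of $\X$ cuts out $qP+\Phi(P)$.
\item[(iii)] \textup{(Castelnuovo's bound, \cite[Corollary 10.25]{HKT}.)} If $r\geq4$, then $g\leq(q-1)(q-2)/6$.
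\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dim}
We have $M=r=3$. For every point $P$, the space $\cL(kP)$ consists of the constants.
\end{corollary}

\begin{proof}
Part (iii) gives $r\leq3$. A smooth plane curve of degree $q+1$ has genus $q(q-1)/2$, so $M\neq2$. Hence $M=r=3$. As $|D|$ has no base points, (i) gives $\ell(qP)=3$. A non-constant $z\in\cL(kP)$ would give four independent elements $1,z,z^2,z^3$ of $\cL(qP)$.
\end{proof}

We therefore regard $\X$ as a curve in $\mP^3$ whose plane sections are the members of $|D|$, and we have
\begin{equation}\label{eq:herm}
f_0^{q+1}+f_1^{q+1}+f_2^{q+1}+f_3^{q+1}=0 .
\end{equation}
The multiplicities of the plane sections at a point $P$ form its order sequence $0<1<j_2<j_3$. We write $j(P):=j_2$. If $P$ is rational, then $D\sim(q+1)P$, so the non-gaps at $P$ up to $q+1$ are $0$, $q+1-j(P)$, $q$ and $q+1$.

For local computations at a point $P$, let $1/h$ be a linear combination of the $f_i$ whose plane does not contain $P$. Then $v_P(h)=v_P(D)$, and the span of the $hf_i$ has a basis
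\begin{equation}\label{eq:adapted}
x_0=1,\ x_1,\ x_2,\ x_3\quad\text{with}\quad v_P(x_1)=1,\quad j(P)=v_P(x_2)<v_P(x_3).
\end{equation}

\section{The Wronskian and a special rational point}\label{sec:point}

The aim of this section is to find a rational point $P$ with $j(P)=k+1$.

\subsection{The divisor of the Wronskian}

Let $t\in F$ be separating, and denote $d/dt$ by a prime. Third derivatives vanish, since the characteristic is $3$. Consider the $3\times4$ matrix with rows $(f_i)$, $(f_i')$ and $(f_i'')$. By \eqref{eq:herm} and its derivatives, the vector $(f_i^q)$ lies in its kernel. Its signed $3\times3$ minors are therefore
$$
\Delta f_0^q,\quad \Delta f_1^q,\quad \Delta f_2^q,\quad \Delta f_3^q
$$
for some $\Delta\in F$. If the $f_i$ are all multiplied by a function $h$, and $t$ is replaced by another separating element $\tau$, then each minor is multiplied by $h^3(dt/d\tau)^3$.

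The next lemma is known (see \cite[Remark 2.7]{OT}). We include a proof, which is a special case of the method of St\"ohr and Voloch \cite{SV}.

\begin{lemma}\label{lem:nonzero}
The function $\Delta$ is not zero.
\end{lemma}

\begin{proof}
Choose $u,w\in \cL(D)\cap F$ with pole orders $q+1-j(P_0)\le q-1$ and $q+1$ at $P_0$, and put
$$
\phi:=(u^{q^2}-u)\,dw-(w^{q^2}-w)\,du .
$$
Note that $v_{P_0}(dw)=-q-2$. If $\phi$ were zero, then $du$ would be a non-zero differential, regular outside $P_0$, with $v_{P_0}(du)=q^2j(P_0)-q-2>2g-2$. So $\phi\neq0$. Moreover, $\phi$ is regular outside $P_0$, and $v_{P_0}(\phi)\geq-q^2(q+1)-q$.

Suppose that $\Delta=0$. Then the Wronskian $u'w''-u''w'$ of $1,u,w$ vanishes, whichever separating element is used. Take for $t$ a local parameter at a rational point $Q\neq P_0$, and write $\phi=\psi\,dt$. We have
$$
\psi'=(u^{q^2}-u)w''-(w^{q^2}-w)u'',\qquad \psi''=u''w'-u'w''=0 .
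$$
Thus $\psi$, $\psi'$ and $\psi''$ all vanish at $Q$, and $v_Q(\phi)\geq3$. Summing over all $Q$ gives
$$
2g-2\geq3(N-1)-q^2(q+1)-q=q^2-q=6g,
$$
which is absurd.
\end{proof}

The following divisor was introduced in \cite[Lemma 3.1]{BMN}.

\begin{lemma}\label{lem:A}
There is an effective, $\Phi$-invariant divisor $A$ of degree $k-1$ such that
$$
W\sim A+(k-1)D\qquad\text{and}\qquad \tfrac{q+1}{2}A\sim\tfrac{k-1}{2}D .
$$
Every point $P$ in its support satisfies $3\leq j(P)\leq 3v_P(A)+2$.
\end{lemma}

\begin{proof}
Differentiating a minor row by row gives three determinants, each with a repeated row or a zero row. Hence $\Delta'=0$, and $\Delta=\delta^3$ for some $\delta\in F^\times$. Define
$$
A:=\div(\delta\,dt)-(k-1)D .
$$
This divisor is $\Phi$-invariant, has degree $k-1$, and satisfies the first equivalence.

Fix a point $P$, take $h$ and the $x_i$ as in \eqref{eq:adapted}, and put $\tau=x_1$. The signed minors formed from the $hf_i$ and $d/d\tau$ are $h^{3-q}(dt/d\tau)^3\delta^3(hf_i)^q$. The least of their valuations at $P$ is $3v_P(A)$. This number does not change when the $hf_i$ are replaced by the basis $1,\tau,x_2,x_3$, for which the last row of the matrix is $(0,0,d^2x_2/d\tau^2,d^2x_3/d\tau^2)$. It follows that
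$$
3v_P(A)=\min\left\{v_P\!\left(\frac{d^2x_2}{d\tau^2}\right),\ v_P\!\left(\frac{d^2x_3}{d\tau^2}\right)\right\}.
$$
The right-hand side is at least $j(P)-2\geq0$, and it is zero if $j(P)=2$. This proves that $A$ is effective, as well as the bounds on $j(P)$.

Finally, the divisor $\Theta$ of Lemma \ref{lem:Weil} is $\Phi$-invariant of degree $g-1$. Summing the Fundamental Equivalence over $\Theta$ gives $(q+1)\Theta\sim(g-1)D$. Therefore
\[
\tfrac{q+1}{2}A\sim(q+1)\Theta-\tfrac{(q+1)(k-1)}{2}D\sim\tfrac{(k-1)(q+2)-(k-1)(q+1)}{2}D=\tfrac{k-1}{2}D .\qedhere
\]
\end{proof}

\subsection{Orders at arbitrary points}

The next bound holds at rational and non-rational points alike.

\begin{lemma}\label{lem:bound}
Every point $P$ of $\X$ satisfies $j(P)\leq k+1$.
\end{lemma}

\begin{proof}
With the notation of \eqref{eq:adapted}, write $hf_l=\sum_i c_{il}x_i$, where $(c_{il})$ is an invertible constant matrix. Put $y_i:=\sum_l c_{il}^qf_l$. Then \eqref{eq:herm} becomes $\sum_i x_i^qy_i=0$. Since $P=(c_{00}:\dots:c_{03})$, the plane defined by $y_0$ is tangent to the Hermitian surface at $P$. The functions $z_i:=y_i/y_0$ thus form a basis of $\cL(qP+\Phi(P))$, and
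$$
1+x_1^qz_1+x_2^qz_2+x_3^qz_3=0 .
$$
Differentiating gives
$$
dz_1=-(x_2/x_1)^q\,dz_2-(x_3/x_1)^q\,dz_3 .
$$
As $3$ divides $q$, each non-zero $dz_i$ has divisor at least $-qP-2\Phi(P)$, whether or not $P=\Phi(P)$. Also $dz_1\neq0$, for otherwise a cube root of $z_1$ would be a non-constant element of $\cL(kP)$. Both $(x_2/x_1)^q$ and $(x_3/x_1)^q$ vanish at $P$ to order at least $q(j(P)-1)$, so
$$
\div(dz_1)\geq q\,(j(P)-2)\,P-2\Phi(P).
$$
Taking degrees, we obtain $q(j(P)-2)\leq2g<kq$.
\end{proof}

\subsection{The special rational point}

We can now determine $A$.

\begin{proposition}\label{prop:special}
There is a rational point $P$ with $A=(k-1)P$ and $j(P)=k+1$.
\end{proposition}

\begin{proof}
Since $\deg A=k-1>0$, we can pick a point $P$ in the support of $A$. Put $j:=j(P)$, so that $3\leq j\leq k+1$. Let $D_0$, $D_1$ and $D_j$ be plane sections with multiplicities $0$, $1$ and $j$ at $P$.

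The divisor $B:=A-\Phi(P)$ is effective of degree $k-2$, because $A$ is $\Phi$-invariant. Put $m:=v_P(B)$. By Lemma \ref{lem:A} and the Fundamental Equivalence, $W\sim B-qP+kD$. So if $G\sim kD$ is effective, then $B-qP+G$ is the divisor of a differential that is regular outside $P$. By the residue theorem, this differential cannot have a simple pole at $P$. Hence
\begin{equation}\label{eq:residue}
v_P(G)\neq q-1-m\quad\text{for every effective }G\sim kD .
\end{equation}
Divide with remainder:
$$
q-1-m=ij+\rho,\qquad 0\leq\rho<j .
$$
If $i+\rho\leq k$, then $G=iD_j+\rho D_1+(k-i-\rho)D_0$ violates \eqref{eq:residue}. So $i+\rho\geq k+1$.

We claim that $i\leq1$. Since $q=3k$, the division can be rewritten as
$$
m+(i-2)(j-3)+3(i+\rho-k-1)+2(j-1-\rho)=0 .
$$
If $i\geq2$, all four terms are non-negative, so they all vanish. This gives $m=0$, and either $j=3$, or $i=2$ and $j=k$. Now $m=0$ means that $\Phi(P)=P$ and $v_P(A)=1$, so $j\leq5$ by Lemma \ref{lem:A}. As $k$ is a power of $3$, we have $j=3$ in either case. But then, by Lemma \ref{lem:A},
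$$
G=\tfrac{q+1}{2}A+\tfrac{k-1}{2}D_j+D_0\sim kD,\qquad v_P(G)=\tfrac{q+1}{2}+\tfrac{q-3}{2}=q-1 ,
$$
contrary to \eqref{eq:residue}. This proves the claim.

It follows that
$$
2k+2\leq q-m=ij+\rho+1\leq2j\leq2k+2 .
$$
So $j=k+1$ and $m=k-2$, that is, $A=(k-2)P+\Phi(P)$. Suppose that $\Phi(P)\neq P$. These two points have the same multiplicity in $A$, so $k=3$, $q=9$ and $m=1$. Then $G=5A+2D_1\sim3D$ has $v_P(G)=7$, again contrary to \eqref{eq:residue}. Hence $P$ is rational and $A=(k-1)P$.
\end{proof}

\begin{corollary}\label{cor:semigroup}
For this point $P$ we have $W\sim(2g-2)P$, and the Weierstrass semigroup is $H(P)=\langle2k,q,q+1\rangle$.
\end{corollary}

\begin{proof}
Since $D\sim(q+1)P$, Lemma \ref{lem:A} gives $W\sim(k-1)(q+2)P=(2g-2)P$. The semigroup $H(P)$ contains $q+1-j(P)=2k$, $q$ and $q+1$. The $2k$ numbers $i(q+1)$ and $q+i(q+1)$, with $0\leq i<k$, are distinct modulo $2k$, and their sum is $kq+k(k-1)(q+1)$. Counting the gaps in each residue class, we see that $\langle2k,q,q+1\rangle$ has at most
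$$
\frac{kq+k(k-1)(q+1)-k(2k-1)}{2k}=\frac{k(q-1)}{2}=g
$$
gaps. It is therefore all of $H(P)$.
\end{proof}

\section{The cubic relation and the defining equation}\label{sec:equation}

In this section $P$ is the point of Proposition \ref{prop:special}, and $\nu(z):=-v_P(z)$ is the pole order of a function $z$ at $P$.

\subsection{The shape of the two relations}

We first choose coordinates adapted to $P$.

\begin{lemma}\label{lem:coordinates}
We have $F=\Fqq(u,v,w)$, where $u,v,w$ are regular outside $P$, have pole orders $2k$, $q$, $q+1$ respectively, and satisfy
\begin{equation}\label{eq:H}
w^q+w=u^{q+1}+v^{q+1}.
\end{equation}
Moreover, $\div(dv)=(2g-2)P$.
\end{lemma}

\begin{proof}
Non-degenerate Hermitian forms of the same rank over $\Fqq$ are equivalent, and the unitary group is transitive on isotropic points. We may therefore choose coordinates over $\Fqq$ in which $P=(0:0:0:1)$ and the Hermitian surface is
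$$
X_3^qX_0+X_3X_0^q=X_1^{q+1}+X_2^{q+1}.
$$
The tangent plane $X_0=0$ at $P$ cuts out $(q+1)P$. So the embedding is $(1:u:v:w)$, where $u,v\in\cL(qP)$, the pole divisor of $w$ is $(q+1)P$, and \eqref{eq:H} holds. Let $u_0,v_0\in\Fqq$ be the coefficients of $t^{-q}$ in $u$ and $v$, for a local parameter $t\in F$ at $P$. As $\nu(w^q+w)=q(q+1)$, we have $u_0^{q+1}+v_0^{q+1}\neq0$. A unitary substitution in $u$ and $v$ thus makes $u_0=0$. Then $\nu(v)=q$, and $\nu(u)=2k$ by Corollary \ref{cor:semigroup}.

Differentiating \eqref{eq:H} gives $v^q\,dv=dw-u^q\,du$, so
$$
v_P(dv)\geq q^2-2kq-(2k+1)=(2g-2)-(k-1).
$$
If $\omega$ is a differential with divisor $(2g-2)P$, then $dv/\omega$ lies in $\cL((k-1)P)$ and is therefore constant. It is non-zero, because $v$ is not a cube by Corollary \ref{cor:dim}.
\end{proof}

From now on a prime denotes $d/dv$, and $s:=u'$. By the lemma, the derivative of a function that is regular outside $P$ is again regular outside $P$. Also $\nu(w')=(q+2)+(2g-2)=kq+2k$. From \eqref{eq:H} we get
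\begin{equation}\label{eq:dH}
w'=u^qs+v^q .
\end{equation}
Since $\nu(w')<\nu(v^q)=3kq$ and $\nu(u^q)=2kq$, it follows that $\nu(s)=kq$.

\begin{proposition}\label{prop:cubic}
There are $\alpha,a,c\in\Fqq^\times$ and $b,e,\varepsilon\in\Fqq$ such that
\begin{equation}\label{eq:C}
w=\alpha u^3+au^2-bu+cv^2-ev+\varepsilon .
\end{equation}
In particular, $F=\Fqq(u,v)$, and $1,u,u^2,u^3,v,v^2$ are linearly independent over $\Fqq$.
\end{proposition}

\begin{proof}
Both $u^3$ and $v^2$ have pole order $2q$, so $u^3-\lambda v^2\in\cL((2q-1)P)$ for some $\lambda\in\Fqq^\times$. By Corollary \ref{cor:semigroup}, this space has the basis $1,u,v,w,u^2,uv,uw$. Express $u^3-\lambda v^2$ in this basis and differentiate. The result is a non-trivial linear relation among the derivatives of the following functions:
$$
\begin{array}{c|ccccccc}
z & v & v^2 & u & u^2 & w & uv & uw\\ \hline
\nu(z') & 0 & q & kq & kq+2k & kq+2k & kq+3k & kq+4k
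\end{array}
$$
(For the last entry, note that $\nu(sw)=kq+3k+1<kq+4k=\nu(uw')$.) The largest pole order in a non-trivial relation must occur twice. Hence $uv$ and $uw$ do not occur, while $u^2$ and $w$ both do. Solving for $w$ gives \eqref{eq:C}. The span of $1,u,u^2,u^3,v,v^2$ then contains the six functions $1,u,v,w,u^2,v^2$, whose pole orders are distinct, so it has dimension six.
\end{proof}

\subsection{The defining equation}

With the constants of \eqref{eq:C}, put
$$
U:=u^q+au+b,\qquad V:=v^q+cv+e .
$$

\begin{lemma}\label{lem:UV}
There is $\gamma\in\Fqq^\times$ such that
\begin{equation}\label{eq:UV}
V=-Us\qquad\text{and}\qquad as^2+c=-\gamma ac\,U .
\end{equation}
Furthermore,
\begin{equation}\label{eq:constants}
\gamma^q=\gamma a^3,\qquad a^{q+1}=c^{q+1}=1,\qquad b=ab^q,\qquad e=ce^q .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:C} gives $w'=-(au+b)s-(cv+e)$. Together with \eqref{eq:dH}, this says that $V=-Us$. Differentiating once more gives $as^2+c=-Us'$. Now $s'$ is regular outside $P$, and $\nu(as^2+c)=2kq=\nu(U)$. So $s'$ is a non-zero constant, which we write as $\gamma ac$. This proves \eqref{eq:UV}.

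By \eqref{eq:UV}, we have $U^2/a+V^2/c=U^2(as^2+c)/(ac)=-\gamma U^3$. On the other hand,
\begin{align*}
U^2/a&=(u^q+b)^2/a-u^{q+1}+au^2-bu,\\
V^2/c&=(v^q+e)^2/c-v^{q+1}+cv^2-ev .
\end{align*}
Adding these identities and using \eqref{eq:H} and \eqref{eq:C}, we find
$$
w^q=\gamma(u^q+b)^3+(u^q+b)^2/a+(v^q+e)^2/c-\varepsilon+(\gamma a^3-\alpha)u^3 .
$$
Every term except possibly the last is a $q$-th power in $F$. But $u^3$ is not a $q$-th power, because $u'=s\neq0$ and $q\geq9$. Hence $\alpha=\gamma a^3$, and taking $q$-th roots gives
$$
w=\gamma^q(u+b^q)^3+a^{-q}(u+b^q)^2+c^{-q}(v+e^q)^2-\varepsilon^q .
$$
Comparing the coefficients of $u^3,u^2,u,v^2,v$ with those in \eqref{eq:C} yields \eqref{eq:constants}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $u_1:=u-b^q$ and $v_1:=v-e^q$. By \eqref{eq:constants},
$$
U=u_1^q+au_1,\qquad V=v_1^q+cv_1 .
$$
Since $(-c/a)^{q+1}=1$ and $q+1$ divides $(q^2-1)/2$, we can write $-c/a=\theta^2$ with $\theta\in\Fqq^\times$. Let $T:=s/\theta$ and $\mu:=-\gamma a/\theta$. Then \eqref{eq:UV} gives
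$$
T^2=1+\gamma aU,\qquad T^3-T=\gamma aUT=\mu V .
$$
Define
$$
y:=\gamma a^2u_1-1,\qquad x:=\mu^qv_1 .
$$
By \eqref{eq:constants} we have $(\gamma a^2)^q=\gamma a$, and hence
$$
y^q+y=\gamma aU-2=T^2 .
$$

It remains to identify $T$. We have $T^3-T=x^q+\beta x$, where $\beta=c\mu^{1-q}$. The function
$$
z:=T-\left(x+x^3+\dots+x^{q/3}\right)
$$
therefore satisfies $z^3-z=(\beta+1)x$. As $x\in\cL(qP)$, this implies $z\in\cL(kP)$, so $z$ is constant. Consequently $\beta=-1$ and $z\in\F_3$. Choose $\xi\in\Fq$ whose trace to $\F_3$ is $z$, and replace $x$ by $x+\xi$. Then $T=x+x^3+\dots+x^{q/3}$, and so
$$
y^q+y=\left(x+x^3+\dots+x^{q/3}\right)^2 .
$$
By Proposition \ref{prop:cubic}, $F=\Fqq(u,v)=\Fqq(x,y)$. Since $[F:\Fqq(x)]=\nu(x)=q$, this equation is the minimal equation of $y$ over $\Fqq(x)$. Hence $F$ is isomorphic to $Z_3$.
\end{proof}

\section{Acknowledgments and AI tool disclosure}

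Theorem \ref{thm:main} is due to Beelen, Montanucci and Niemann, and the ideas taken from their paper are listed in the introduction. The present proof and text were produced by an AI system. No step relies on a computer calculation.

\end{document}
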